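\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The local classification of conformal-Killing forms on
quaternionic-K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We determine the conformal-Killing forms of all degrees on
a quaternionic-K\"{a}hler manifold $(M,g)$ of dimension $4n\geq 8$ and
non-zero scalar curvature, without assuming compactness or completeness. In
degrees $3\leq p\leq 4n-3$ they are parallel. In degree two they are
automatically sections of $S^{2}H\oplus S^{2}E$. Either they are quadratic
expressions in parallel sections of $H\oplus E$, or $M$ is locally a quotient
of a quaternionic space form, possibly indefinite, by a one-parameter group.
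If the quaternionic-Weyl tensor does not vanish, the space of
conformal-Killing $2$-forms has dimension at most $(n-1)(2n-1)$, and this
bound is attained by complete metrics.

\section{Introduction}

A $p$-form $\psi$ on a Riemannian manifold $(M^{m},g)$ is conformal-Killing
if there are forms $\alpha$, $\beta$ such that
\begin{equation}\label{ck}
\nabla_{Y}\psi=i_{Y}\alpha+Y\wedge\beta,\quad\forall Y\in TM.
\end{equation}
Here $\nabla$ is the Levi-Civita connection, and $g$ is used to identify forms
with multivectors. Necessarily $\alpha=\frac{1}{p+1}d\psi$ and
$\beta=-\frac{1}{m-p+1}\delta\psi$, and $\psi$ is called Killing when
$\beta=0$. The Hodge star preserves the equation. A general reference is
\cite{sem}, and the compact K\"{a}hler case is treated in \cite{kahler}.

For quaternionic-K\"{a}hler manifolds of dimension $4n\geq 8$ the following is
known. On a compact manifold, Killing forms of degree at least two are
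parallel (Moroianu and Semmelmann \cite{quatk}), and non-parallel
conformal-Killing $2$-forms exist only on $\mathbb{H}P^{n}$ (David and
Pontecorvo \cite{dp}). Without compactness, David \cite{david} studied the
conformal-Killing $2$-forms which are compatible, that is, sections of
$S^{2}H\oplus S^{2}E$. She identified them with the parallel sections of a
connection $\mathcal D$ on a bundle of rank $(n+1)(2n+3)$, which is flat
exactly when the quaternionic-Weyl tensor $W$ vanishes. The question of higher
degrees was raised in \cite{dp} for Wolf spaces. The recent classification of
conformal-Killing $2$-forms on compact symmetric spaces \cite{sym} also leaves
the higher degrees open.

In this paper we remove the assumptions on compactness, compatibility and
degree. We assume only that the scalar curvature is non-zero. This cannot be
omitted, since flat space has non-parallel solutions in all degrees
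$1\leq p\leq 4n-1$, and we do not treat the hyper-K\"{a}hler case. Section
\ref{prel} fixes notations and describes two constructions of
conformal-Killing $2$-forms.

Section \ref{mainsec} contains the main result (Theorem \ref{main}).
Conformal-Killing forms of degree $3\leq p\leq 4n-3$ are parallel, and those of
degree two are compatible, so $\mathcal D$ prolongs the full conformal-Killing
operator on $2$-forms. Moreover, the two constructions of Section \ref{prel}
give all the parallel sections of $\mathcal D$.

In Section \ref{appl} we settle the compact case in all degrees (Corollary
\ref{compact}) and find the sharp bound for the dimension of the space of
solutions when $W\neq 0$ (Corollary \ref{gap}). The examples given there show
that the theorem of David and Pontecorvo extends neither to complete
non-compact manifolds nor to compact orbifolds.

Several of the tools are known. The curvature condition from which we start is
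the usual integrability condition of (\ref{ck}), see \cite{sem}, \cite{gs}. The
connection on $H\oplus E$ goes back to Salamon \cite{sal} and Swann
\cite{swann}. The quotient construction is due to Galicki and Lawson \cite{gl},
and complete quotients of hyperbolic space were studied by Galicki \cite{gal}.
In dimension four these quotients are Hermitian \cite{ag}, which is the
analogue of the existence of the form $\psi_{A}$ below.

\section{Quaternionic-K\"{a}hler manifolds}\label{prel}

\subsection{Basic definitions}

Throughout, $(M,g)$ is connected, of dimension $4n\geq 8$, with holonomy in
$\mathrm{Sp}(1)\mathrm{Sp}(n)$ and reduced scalar curvature
$\nu=\frac{\mathrm{scal}}{4n(n+2)}\neq 0$. We rescale $g$ so that
$\nu=4\epsilon$, with $\epsilon=\pm1$. Locally $T_{\mathbb C}M=E\otimes H$ and
$g=\omega\otimes\omega_{H}$, where $E$ and $H$ have ranks $2n$ and $2$ and
symplectic forms $\omega$ and $\omega_{H}$. Orthogonality in $E$ refers to
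$\omega$. We have
$$
\Lambda^{2}=S^{2}H\oplus S^{2}E\oplus (S^{2}H\otimes\Lambda^{2}_{0}E).
$$
We identify $u\in\mathfrak{sp}(E)=S^{2}E$ with the symmetric form
$u(a,b)=\omega(a,ub)$, and we write $(a\cdot b)c=\omega(a,c)b+\omega(b,c)a$,
and similarly in $H$. The curvature is (see \cite{sal})
\begin{equation}\label{curv}
R_{a\otimes h,\,b\otimes k}=\omega_{H}(h,k)\big(\kappa\, a\cdot b+W(a,b)\big)
+\kappa\,\omega(a,b)\,h\cdot k,
\end{equation}
where $\kappa$ is a non-zero constant. The tensor
$W(a,b,c,d)=\omega(W(a,b)c,d)$ is totally symmetric. By the second Bianchi
identity, $(\nabla_{x\otimes h}W)(a,b,c,d)$ is symmetric in $x,a,b,c,d$. We
denote by $R^{0}$ the expression (\ref{curv}) with $W=0$.

\begin{lem}\label{quartic}
Let $W\in S^{4}E$, $u\in S^{2}E$, and let $\mu$ be a quadratic form such that
$W(x,x,ux,y)=\mu(x)\omega(x,y)$ for all $x,y\in E$. Then
\begin{equation}\label{wu}
W(x,x,x,uy)=-3\mu(x)\omega(x,y).
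\end{equation}
If $\mu=0$, then $W(a,b)\circ u=0$ for all $a,b$. If $\mu\neq0$, then $u$ has
an inverse $q$, the form $\mu$ is a multiple of $q(x,x)$, and
$W(x,x,x,x)=-3\mu(x)q(x,x)$.
\end{lem}

\begin{proof}
Setting $y=x$ gives $W(x,x,x,ux)=0$, whose derivative is (\ref{wu}). This
settles the case $\mu=0$. If $\mu\neq0$, then (\ref{wu}) shows that $u$ is
injective and that $W(x,x,x,y)=-3\mu(x)q(x,y)$. The left side is an exact
$1$-form on $E$, so $d\mu\wedge dq=0$. As $q$ is non-degenerate, every vector
is an eigenvector of $\mu$ relative to $q$. Hence $\mu$ is a multiple of $q$.
\end{proof}

\subsection{The bigrading of forms}

Choose a basis $h_{\pm}$ of $H$ with $\omega_{H}(h_{+},h_{-})=1$, and write
$a_{\pm}=a\otimes h_{\pm}$ and $E_{\pm}=E\otimes h_{\pm}$. The spaces
$E_{\pm}$ are isotropic and $g(a_{+},b_{-})=\omega(a,b)$. Elements of
$\Lambda^{r,s}=\Lambda^{r}E_{+}\otimes\Lambda^{s}E_{-}$ have weight $r-s$ for
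$SL(H)$, and $\phi_{k}$ denotes the component of weight $k$ of a form $\phi$.
Let $N,\bar N\in\mathfrak{sl}(H)$ be the nilpotent elements with
$Nh_{-}=h_{+}$ and $\bar Nh_{+}=h_{-}$, acting on forms as derivations. By
(\ref{curv}),
\begin{equation}\label{rplus}
R_{a_{+},b_{+}}=2\kappa\,\omega(a,b)N .
\end{equation}

Define $\omega_{0}\in\Lambda^{1,1}$ by $\omega_{0}(a_{+},b_{-})=\omega(a,b)$,
and put $\omega_{+}=N\omega_{0}$, $\omega_{-}=\bar N\omega_{0}$. These three
forms span $S^{2}H$. We have $\bar N\omega_{+}=N\omega_{-}=2\omega_{0}$ and
$\omega_{+}(a_{-},b_{-})=-2\omega(a,b)$, and $i_{X}\omega_{0}=\pm X$ for
$X\in E_{\pm}$. Wedge signs will often be omitted. We use freely the Lefschetz
theorem: multiplication by $\omega_{0}^{j}$ is injective on $\Lambda^{l}$ if
$l+j\leq 2n$, and multiplication by $\omega_{+}^{j}$ is injective on
$\Lambda^{r,s}$ if $r+j\leq n$.

For a vector $X$ put $K_{X}=X\wedge i_{X}$. If $X\in E_{\pm}$, then $K_{X}$
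commutes with multiplication by $\omega_{0}$ and with contraction by
$\omega_{0}$.

\begin{lem}\label{lef}
Let $\phi\in\Lambda^{r,s}$.

i) If $K_{X}\phi=0$ for all $X\in E_{+}$, then
$\phi\in\omega_{0}^{s}\Lambda^{r-s,0}$.

ii) If $s\geq1$ and $K_{X}K_{Y}\phi=0$ for all $X,Y\in E_{+}$, then
$\phi\in\omega_{0}^{s-1}\Lambda^{r-s+1,1}$. In particular, $\phi=0$ if
$r-s<-1$.
\end{lem}

\begin{proof}
The operators $K_{X}$ preserve the Lefschetz decomposition. So it is enough to
show that a non-zero primitive form satisfying i) has $s=0$, and one satisfying
ii) has $s\leq1$. Both conditions are $GL(E_{+})$-invariant, and the primitive
forms in $\Lambda^{r,s}$, for $r+s\leq2n$, form an irreducible module. In terms
of dual bases $e_{i}$ of $E_{+}$ and $e^{i}$ of $E_{-}$, this module contains
$e_{1}\wedge\dots\wedge e_{r}\wedge e^{2n-s+1}\wedge\dots\wedge e^{2n}$. That
form is not annihilated by $K_{e_{2n}}$ if $s\geq1$, nor by
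$K_{e_{2n}}K_{e_{2n-1}}$ if $s\geq2$.
\end{proof}

\subsection{Compatible $2$-forms}\label{compat}

For $2$-forms it is convenient to regard $E$ and $H$ as Hermitian right
$\mathbb H$-bundles, with $TM=\mathrm{Hom}_{\mathbb H}(H,E)$ and
$g(Y,Z)=\mathrm{Re}\,Y^{*}Z$. Put $Y\diamond Z=YZ^{*}-ZY^{*}$. The curvatures
of $E$ and $H$ are
$$
R^{E}_{Y,Z}=\epsilon\,Y\diamond Z+W_{Y,Z},\qquad
R^{H}_{Y,Z}=\epsilon(Y^{*}Z-Z^{*}Y).
$$
The bundle $\mathcal T=H\oplus E$, with the Hermitian form
$\epsilon|h|^{2}+|e|^{2}$, has the metric connection
$$
\nabla^{\mathcal T}_{Y}(h,e)=(\nabla_{Y}h-\epsilon Y^{*}e,\ \nabla_{Y}e+Yh).
$$
Its curvature sends $(h,e)$ to $(0,W_{Y,Z}e)$. Its parallel sections correspond
to the parallel vector fields on the Swann bundle \cite{swann}.

As an endomorphism of $TM$, a compatible $2$-form can be written
\begin{equation}\label{psi}
\psi(Y)=uY+\tfrac12\,Y\sigma,
\end{equation}
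with $u$ and $\sigma$ skew-Hermitian endomorphisms of $E$ and $H$. In these
notations, the results we need from Section 3 of \cite{david} are as follows.
The form (\ref{psi}) is conformal-Killing if and only if, for some vector field
$\xi$ (necessarily $\frac{\epsilon}{4n-1}\delta\psi$),
\begin{equation}\label{sys1}
\nabla_{Y}u=\epsilon\,Y\diamond\xi,\qquad
\nabla_{Y}\sigma=\epsilon(Y^{*}\xi-\xi^{*}Y).
\end{equation}
In this case the section $w=\frac{1}{(n+1)\nu}W(u)$ of $S^{2}E$, where $W$ acts
as an endomorphism of $\Lambda^{2}$, satisfies
\begin{align}
\nabla_{Y}\xi&=(u+w)Y-Y\sigma,\label{sys2}\\
[W_{Y,Z},u]&=\epsilon[Y\diamond Z,w],\qquad \nabla_{Y}w=W_{Y,\xi}.\label{sys3}
\end{align}
Equations (\ref{sys1}) and (\ref{sys2}) define the connection $\mathcal D$.

To a skew-Hermitian endomorphism
\begin{equation}\label{Psi}
\Psi=\begin{pmatrix}\sigma&-\epsilon\xi^{*}\\ \xi&u\end{pmatrix}
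\end{equation}
of $\mathcal T$ we associate the $2$-form $\psi_{\Psi}$ given by (\ref{psi}).
The equation $\nabla^{\mathcal T}\Psi=0$ is the system (\ref{sys1}),
(\ref{sys2}) with $w=0$. Thus parallel sections $s_{1},\dots,s_{k}$ of
$\mathcal T$ and a constant skew-Hermitian quaternionic matrix $(c_{ij})$ give a
conformal-Killing $2$-form
\begin{equation}\label{square}
\psi_{\Psi},\qquad \Psi=\sum_{i,j}s_{i}\,c_{ij}\,\langle s_{j},\cdot\rangle .
\end{equation}

\subsection{Quotients of quaternionic space forms}

Let $\mathbb V$ be a quaternionic vector space of dimension $n+2$ with a
non-degenerate Hermitian form, and let $A$ be a skew-Hermitian endomorphism of
$\mathbb V$. Let $Z_{A}$ be the set of lines $H=x\mathbb H$ such that
$$
\epsilon\langle x,x\rangle>0,\qquad\langle x,Ax\rangle=0,\qquad
\langle Ax,Ax\rangle\neq0,
$$
and such that $E=(H\oplus AH)^{\perp}$ is positive definite. This is a manifold
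with tangent space $\mathrm{Hom}(H,E)\oplus\mathbb R A|_{H}$. Its local quotient
$M_{A}$ by the group $\exp(tA)$ is the Galicki--Lawson quotient \cite{gl}, and
$TM_{A}=\mathrm{Hom}(H,E)$, where $H$ has the norm
$|h|^{2}=\epsilon\langle h,h\rangle$. Let $q$ be the compression of $A$ to $E$
(restriction followed by orthogonal projection), and put
$f=\langle x,x\rangle/\langle Ax,Ax\rangle$.

\begin{lem}\label{quot}
The manifold $M_{A}$ is quaternionic-K\"{a}hler, with $\nu=4\epsilon$ and
\begin{equation}\label{typeD}
W_{Y,Z}=-\epsilon f\big(q(Y\diamond Z)q+2g(qY,Z)q\big).
\end{equation}
The elements of $\ker A$ define parallel sections of $\mathcal T$, and
$\ker A\cong\ker q$. If $A$ is invertible, the compression $\Psi$ of $A^{-1}$ to
$H\oplus E$ defines a conformal-Killing $2$-form $\psi_{A}=\psi_{\Psi}$, which
is not parallel unless $A^{2}$ is a real scalar.
\end{lem}

\begin{proof}
Identify $AH$ with $H$ by means of $A$. Then $\mathbb V=H\oplus E\oplus H$, with
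Hermitian form $\epsilon|h|^{2}+|e|^{2}+\epsilon f^{-1}|h'|^{2}$. The first
column of $A$ is $(0,0,1)$, its first row is $(0,0,-f^{-1})$ and its central
entry is $q$. Hence $\ker A\cong\ker q$.

The trivial bundle $\mathbb V$ descends to $M_{A}$. Differentiation along
horizontal lifts gives a metric connection $D$ on it, with $DA=0$ and curvature
$F\otimes A$, where the real $2$-form $F$ is the curvature of the horizontal
distribution. Let $\nabla$ denote the connections induced on $H$ and $E$. Since
$D$ is metric and commutes with $A$,
\begin{equation}\label{D}
D_{Y}=\nabla_{Y}+\begin{pmatrix}0&-\epsilon Y^{*}&0\\ Y&0&qY\\
0&\epsilon fY^{*}q&\tau(Y)\end{pmatrix}
\end{equation}
for some $1$-form $\tau$. Now compare entries in $R^{D}=F\otimes A$. The entry
$(2,1)$ says that $\nabla$ is torsion-free on $TM_{A}$. The entry $(1,1)$ gives
$\nu=4\epsilon$. The entry $(3,1)$ gives $F(Y,Z)=-2\epsilon f\,g(qY,Z)$, and the
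entry $(2,2)$ gives (\ref{typeD}).

A vector in $\ker A$ is invariant under $\exp(tA)$ and orthogonal to $AH$. It is
therefore a $D$-parallel section of $H\oplus E$, hence
$\nabla^{\mathcal T}$-parallel.

If $A$ is invertible, $B=A^{-1}$ is skew-Hermitian with third column $(1,0,0)$,
so
\begin{equation}\label{B}
B=\begin{pmatrix}\sigma&-\epsilon\xi^{*}&1\\ \xi&u&0\\ -f&0&0\end{pmatrix},
\qquad u=q^{-1}.
\end{equation}
The entries $(1,1)$, $(2,2)$ and $(2,1)$ of $DB=0$ are (\ref{sys1}) and
(\ref{sys2}), with $w=fq$. If $\psi_{A}$ is parallel, then $\xi=0$, and
(\ref{sys2}) forces $\sigma=0$ and $w=-u$. Thus $B^{2}=-f$.
\end{proof}

\section{The main result}\label{mainsec}

We denote by $\mathcal C_{2}(M)$ the space of all conformal-Killing $2$-forms
on $M$.

\begin{thm}\label{main}
Let $(M,g)$ be a connected quaternionic-K\"{a}hler manifold of dimension
$4n\geq8$ and non-zero scalar curvature.

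i) Every conformal-Killing $p$-form with $3\leq p\leq 4n-3$ is parallel.

ii) Every conformal-Killing $2$-form is compatible. Thus $\mathcal D$ is a
prolongation of the conformal-Killing operator on all $2$-forms.

iii) For $\psi\in\mathcal C_{2}(M)$, exactly one of the following holds.
\begin{itemize}
\item[(a)] $W(\psi)=0$ everywhere, and $\psi$ has the form (\ref{square}) on
every contractible open set.
\item[(b)] $W(\psi)$ is a symplectic form, $(M,g,\psi)$ is locally isomorphic
to $M_{A}$ with its form $\psi_{A}$ for some invertible $A$, and
$\mathcal C_{2}(M)=\mathbb R\psi$.
\end{itemize}
\end{thm}

The Hodge star reduces degrees $4n-2$ and $4n-1$ to degrees two and one. In
degree one there are only Killing fields. Indeed, since $g$ is Einstein, the
divergence $\varphi$ of a conformal field satisfies
$\nabla d\varphi=-c\varphi g$, with $c\neq 0$ a multiple of $\nu$. Hence
$R_{X,Y}\,\mathrm{grad}\,\varphi=c(Y(\varphi)X-X(\varphi)Y)$. Taking $X=a_{+}$,
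$Y=b_{+}$ with $\omega(a,b)=0$ in (\ref{rplus}) gives $d\varphi=0$, so
$\varphi=0$.

The proof of Theorem \ref{main} has four steps. We first write down the
integrability condition of (\ref{ck}) and deduce ii) (Proposition \ref{two}).
Next we solve the part of this condition which does not involve $W$
(Proposition \ref{alg}). This leaves a few exceptional components, which we
eliminate to obtain i) (Propositions \ref{three} and \ref{even}). Finally we
prove iii) (Proposition \ref{class}).

\subsection{The integrability condition}

Differentiating (\ref{ck}) gives
\begin{equation}\label{ricci}
R_{X,Y}\psi=i_{Y}\nabla_{X}\alpha-i_{X}\nabla_{Y}\alpha
+Y\wedge\nabla_{X}\beta-X\wedge\nabla_{Y}\beta .
\end{equation}
If the complex vectors $X,Y$ span an isotropic plane, the operators $X\wedge$,
$Y\wedge$, $i_{X}$, $i_{Y}$ anticommute and have square zero. Therefore
\begin{equation}\label{int}
C(R,\psi)(X,Y):=K_{X}K_{Y}R_{X,Y}\psi=0 .
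\end{equation}
In particular, $(R_{X,Y}\psi)(X,Y,Z_{1},\dots,Z_{p-2})=0$ whenever the $Z_{i}$
are orthogonal to $X$ and $Y$. The expression $C(R,\psi)$ is bilinear and
equivariant under $G=Sp(E)\times SL(H)$. Since $R$ is $SL(H)$-invariant, so is
the space of solutions of (\ref{int}) at a given point.

\begin{prop}\label{two}
Every conformal-Killing $2$-form $\psi$ is compatible.
\end{prop}

\begin{proof}
Let $\psi\cdot R$ be the action of $\psi\in\mathfrak{so}(TM)$ on $R$. It is an
algebraic curvature tensor, and it is Ricci-flat because $g$ is Einstein.
Condition (\ref{int}) says that $(\psi\cdot R)(X,Y,X,Y)=0$ on isotropic planes.
The tensors $(X\wedge Y)^{2}$ span the irreducible module of Weyl tensors, so
$\psi\cdot R=0$.

Hence $\mathrm{ad}_{\psi}$ preserves the image of the curvature operator. This
image contains $S^{2}H$, as $\nu\neq0$, and lies in $S^{2}H\oplus S^{2}E$. It
follows that the $S^{2}H\otimes\Lambda^{2}_{0}E$-component of $\psi$ commutes
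with $S^{2}H$, so it vanishes.
\end{proof}

From now until the end of Section \ref{higher} we assume $3\leq p\leq2n$, as we
may by Hodge duality. By (\ref{rplus}), (\ref{int}) and density, $\psi$ takes
values in the $G$-module $\mathcal V$ of forms $\phi$ such that
$$
K_{X}K_{Y}N\phi=0\quad\text{for all }X,Y\in E_{+}\text{ and all bases }h_{\pm}.
$$
Let $\Lambda^{p}_{\rm inv}$ be the space of $SL(H)$-invariant $p$-forms. Recall
that $\Lambda^{3}=(\Lambda^{3}E\otimes S^{3}H)\oplus((E\oplus E')\otimes H)$,
where $E'\subset\Lambda^{2}E\otimes E$ is the irreducible module of trace-free
tensors with vanishing cyclic sum.

\begin{prop}\label{alg}
We have $\mathcal V\subset\Lambda^{p}_{\rm inv}$, except in the following cases.

i) If $p=3$, then $\mathcal V\subset(E\oplus E')\otimes H$.

ii) If $p=4$, then
$\mathcal V\subset\Lambda^{4}_{\rm inv}\oplus(S^{2}H\wedge S^{2}E)$.

iii) If $(n,p)=(3,6)$, then $\mathcal V=\Lambda^{6}_{\rm inv}\oplus U$. Here
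either $U=0$, or $U\cong S^{2}H\otimes\Lambda^{2}_{0}E$ and its vectors of
weight zero are the forms $\omega_{0}^{2}\lambda$, with $\lambda$ of weight zero
in $S^{2}H\otimes\Lambda^{2}_{0}E\subset\Lambda^{2}$.
\end{prop}

\begin{proof}
Consider a copy of $S^{k}H$ in $\mathcal V$, with $k\geq1$, and let $\phi\neq0$
be its vector of weight $2-k$. Since $\phi\in N\mathcal V$, Lemma \ref{lef} ii)
applies to $\phi$. In particular $k\leq3$.

\emph{The case $k=3$.} Here $p=2j+1$ and $\phi=\omega_{0}^{j}\theta$, with
$\theta\in\Lambda^{0,1}$. We have
$N^{j+1}\phi=(j+1)!\,\omega_{+}^{j}N\theta\neq0$, whereas $N^{3}\phi=0$. So
$j=1$. The relation $N\bar N\phi=3\phi$ then reads
$\omega_{-}N\theta=\omega_{0}\theta$. Multiplying by $\theta$ gives
$\omega_{-}\wedge\theta\wedge N\theta=0$, which is impossible for $n\geq2$.

\emph{The case $k=1$.} Here $p=2j+1$ and $\phi=\omega_{0}^{j-1}\chi$, with
$\chi\in\Lambda^{2,1}$. Suppose that $j\geq2$, so that $n\geq3$, and put
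$\gamma=N\chi\in\Lambda^{3,0}$. Cancelling $\omega_{0}^{j-2}$ in $N\phi=0$ gives
$$
(j-1)\omega_{+}\chi+\omega_{0}\gamma=0 .
$$
Applying $N$ gives $\omega_{+}\gamma=0$, and applying $\bar N$ to this gives
$2\omega_{0}\gamma+\omega_{+}\bar N\gamma=0$. As $\omega_{+}$ is injective on
$\Lambda^{2,1}$, we obtain $2(j-1)\chi=\bar N\gamma$. Applying $N$ once more,
$2(j-1)\gamma=3\gamma$. So $\gamma=0$ and $\chi=0$, a contradiction. Thus $p=3$.

\emph{The case $k=2$.} Here $p=2j$ and $\phi=\omega_{0}^{j-1}(u+\lambda)$, with
$u\in S^{2}E$ and $\lambda$ of weight zero in $S^{2}H\otimes\Lambda^{2}E$. The
element $h_{+}\mapsto h_{-}$, $h_{-}\mapsto-h_{+}$ of $SL(H)$ fixes $u$ and
changes the signs of $\phi$, $\omega_{0}$ and $\lambda$. So $\lambda=0$ if $j$
is even, and $u=0$ if $j$ is odd. Also $N^{2}\phi=0$.

If $j$ is even, then $N^{j-1}\phi=(j-1)!\,\omega_{+}^{j-1}u\neq0$, and hence
$j=2$. If $j\geq3$ is odd, cancelling $\omega_{0}^{j-3}$ in $N^{2}\phi=0$ gives
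$$
(j-2)\omega_{+}^{2}\lambda+2\omega_{0}\omega_{+}N\lambda=0 .
$$
Applying $N$ gives $\omega_{+}^{2}N\lambda=0$, and applying $\bar N$ to this
gives $\omega_{+}^{2}\lambda+2\omega_{0}\omega_{+}N\lambda=0$. As
$\omega_{+}^{2}\lambda\neq0$, we get $j=3$. Finally, $\omega_{+}^{2}N\lambda=0$
forces $n=3$ and $\lambda$ trace-free.
\end{proof}

\subsection{Forms of higher degree}\label{higher}

The exceptional components will all be tested on the same vectors. Let
$x,x',y,y'\in E$ satisfy $\omega(x,x')=\omega(y,y')=1$, with $x,x'$ orthogonal
to $y,y'$. Put
\begin{equation}\label{test}
X=x_{+},\quad Y=y_{-}+x'_{+},\quad Z=y'_{-},\quad Z'=y'_{+}-x_{-}.
\end{equation}
Then $X,Y$ span an isotropic plane orthogonal to $Z$ and $Z'$, and
\begin{equation}\label{rtest}
R_{X,Y}=\kappa\,x\cdot y+W(x,y)+2\kappa N .
\end{equation}
We also note that $S^{4}E$ occurs in $E^{\otimes4}$ only as the space of
symmetric tensors. It therefore does not occur in $E\otimes E'$ or in
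$\Lambda^{2}_{0}E\otimes\Lambda^{2}_{0}E$. By self-duality,
\begin{equation}\label{noW}
E\not\subset S^{4}E\otimes(E\oplus E'),\qquad
\Lambda^{2}_{0}E\not\subset S^{4}E\otimes\Lambda^{2}_{0}E .
\end{equation}

\begin{prop}\label{three}
Every conformal-Killing $3$-form $\psi$ vanishes.
\end{prop}

\begin{proof}
By Proposition \ref{alg}, $\psi$ is a section of $(E\oplus E')\otimes H$. Its
$E\otimes H$-component is $i_{v}\Omega$ for some vector $v$, where $\Omega$ is
the fundamental $4$-form. By (\ref{noW}), the $E$-isotypic part of (\ref{int})
is $C(R^{0},i_{v}\Omega)=0$.

Up to a non-zero factor, $\Omega(X,Y,Z,\cdot)$ is the cyclic sum of
$\mathcal H(X,Y)Z$, where
$\mathcal H(a\otimes h,b\otimes k)=\omega(a,b)\,h\cdot k$. For the vectors
(\ref{test}) this sum is $2NZ-2\bar NX=2Z'$, and $R^{0}_{X,Y}Z'=-\kappa X\neq0$.
So the equivariant map $v\mapsto C(R^{0},i_{v}\Omega)$ is non-zero, hence
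injective. Thus $\psi$ is a section of $E'\otimes H$.

Next we show that $\alpha$ is $SL(H)$-invariant. The map
$(\alpha,\beta)\mapsto\nabla\psi$ is injective and equivariant, so $\alpha$ only
has components of types $S^{0}H$ and $S^{2}H$. For $X\in E_{+}$, the component
of weight $3$ of (\ref{ck}) is $i_{X}\alpha_{2}+X\wedge\beta_{2}=0$. By Lemma
\ref{lef} i), $\alpha_{2}=\omega_{0}\gamma$ with $\gamma\in\Lambda^{2,0}$, and
then $\beta_{2}=-\gamma$. Moreover $\omega_{+}\gamma=N\alpha_{2}=0$, so $\gamma$
is trace-free. For $Y\in E_{-}$ we obtain
$$
(\nabla_{Y}\psi)_{1}=-2Y\wedge\gamma+\omega_{0}\wedge i_{Y}\gamma .
$$
Contract the two factors $E_{+}$ with $\omega$. The left side and the first term
on the right give zero, and the last term gives a non-zero multiple of
$\bar Ni_{Y}\gamma$. Hence $\gamma=0$, and $\alpha$ is invariant.

Put $P(a,b,c)=\psi(a_{+},b_{+},c_{-})$. This tensor is trace-free, has vanishing
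cyclic sum and satisfies $(N\psi)(a_{-},b_{-},c_{+})=P(a,b,c)$. Let $s,t\in E$
be orthogonal to $a,b$. Take $X=s_{+}$ and $Y=t_{+}$ in (\ref{ricci}) and
evaluate on $(a_{-},b_{-},c_{+})$. The terms containing $\beta$ vanish, and
\begin{align*}
2\kappa\,\omega(s,t)P(a,b,c)
&=(\nabla_{s_{+}}\alpha)(t_{+},c_{+},a_{-},b_{-})
-(\nabla_{t_{+}}\alpha)(s_{+},c_{+},a_{-},b_{-})\\
&=-(\nabla_{c_{+}}\alpha)(s_{+},t_{+},a_{-},b_{-}).
\end{align*}
The last equality holds because $d\alpha=0$ and the covariant derivatives of
$\alpha$ lie in $\Lambda^{2,2}$. By $SL(H)$-invariance, the last expression is
unchanged when $(s,t)$ and $(a,b)$ are exchanged. Therefore, in any symplectic
basis $e_{i},e'_{i}$ of $E$, the number $P(e_{i},e'_{i},c)$ does not depend on
$i$. As $P$ is trace-free, this number is zero. So $P=0$ for every basis
$h_{\pm}$, and $\psi=0$.
\end{proof}

\begin{prop}\label{even}
Every conformal-Killing $p$-form $\psi$ with $4\leq p\leq 2n$ is
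$SL(H)$-invariant and parallel.
\end{prop}

\begin{proof}
By Proposition \ref{alg}, invariance has to be checked in two cases only. In
both, the $S^{2}H$-isotypic component of $\psi$ satisfies (\ref{int}) by itself.

\emph{The case $(n,p)=(3,6)$.} Suppose that $U\neq0$. By (\ref{noW}), the
$U$-component of $\psi$ is annihilated by $C(R^{0},\cdot)$. By Schur's lemma, it
is enough to show that this map is non-zero on $U$. Use (\ref{test}), choose
$z\neq0$ orthogonal to $x,x',y,y'$, and let $\phi=\omega_{0}^{2}\lambda$, where
$$
\lambda(a_{+},b_{-})=\omega(a,x')\omega(z,b)-\omega(b,x')\omega(z,a).
$$
Then $\lambda$ is trace-free, $i_{X}\lambda=z_{+}$ and
$i_{X}((x\cdot y)\lambda)=0$. Hence
$$
K_{X}R^{0}_{X,Y}\phi=2\kappa K_{X}N\phi
=4\kappa\,\omega_{0}\wedge\omega_{+}\wedge x_{+}\wedge z_{+}.
$$
Apply $K_{Y}$. The component of weight $2$ of the result is a non-zero multiple
of $\omega_{0}\wedge y_{-}\wedge y_{+}\wedge x_{+}\wedge z_{+}$, which does not
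vanish.

\emph{The case $p=4$.} Suppose that $\psi$ is not invariant. Expand its
$S^{2}H\wedge S^{2}E$-component in a real basis of $S^{2}H$, and let $u$ be a
coefficient which is nowhere zero on some open set. It is a real section of
$S^{2}E$, which we view as the $2$-form with value $u(a,b)$ on $(a_{+},b_{-})$.
By the $SL(H)$-invariance of (\ref{int}), the form $\omega_{0}\wedge u$
satisfies (\ref{int}). From (\ref{rtest}),
$$
R_{X,Y}(\omega_{0}\wedge u)=\omega_{0}\wedge u'+2\kappa\,\omega_{+}\wedge u,
$$
where $u'$ is the action of $\kappa\,x\cdot y+W(x,y)$ on $u$. On the vectors
$(X,Y,Z,Z')$ of (\ref{test}), the form $\omega_{0}\wedge u'$ takes the value
$-2u'(x,y')$ and $\omega_{+}\wedge u$ takes the value $2u(x,x)$. So
$u'(x,y')=2\kappa u(x,x)$. Expanding $u'$ and using bilinearity in $y,y'$, we
obtain
\begin{equation}\label{four}
W(x,x,y,uy')+W(x,ux,y,y')=-3\kappa\,u(x,x)\,\omega(y,y')
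\end{equation}
for all $x$ and all $y,y'$ orthogonal to $x$.

Setting $y'=x$ shows that $W(x,x,ux,y)=0$ whenever $\omega(x,y)=0$. So the
hypothesis of Lemma \ref{quartic} holds for some quadratic form $\mu$.
Differentiating (\ref{wu}) gives $W(x,x,y,uy')=-\mu(x)\omega(y,y')$ for $y'$
orthogonal to $x$. The part of (\ref{four}) which is skew in $y,y'$ now gives
$\mu(x)=3\kappa u(x,x)$. By Lemma \ref{quartic}, $u^{-1}$ is a multiple of $u$.
After rescaling $u$ by a positive function,
$$
u^{2}=-1,\qquad W(x,x,x,x)=9\kappa\,u(x,x)^{2}.
$$

Let $L$ and $L'$ be the eigenbundles of $u$ for $i$ and $-i$. The form $u$ pairs
$L$ with $L'$. Its covariant derivatives anticommute with $u$, so they vanish on
$L\times L'$. Thus, for $a,b,c,d\in L\cup L'$, the number
$(\nabla_{e\otimes h}W)(a,b,c,d)$ is zero unless an odd number of $a,b,c,d$ lie
in $L$. Among five vectors of $L\cup L'$ one can always find four for which this
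number is even. The second Bianchi identity therefore gives $\nabla W=0$, and so
$\nabla u=0$.

On the other hand, for $0\neq x\in L$ we have
$W(x,x,a,a)=-6\kappa\,\omega(x,a)^{2}$, that is, $W(x,x)=-3\kappa\,x\cdot x$. So
$R_{x_{+},x_{-}}=-2\kappa\,x\cdot x$, which does not commute with $u$. This
contradicts $\nabla u=0$.

\emph{Invariant solutions are parallel.} An invariant form of odd degree is
zero, so let $p=2j$. As $\nabla_{Y}\psi$ is invariant for all $Y$, the forms
$\alpha$ and $\beta$ are of type $H$, and $i_{X}\alpha_{1}+X\wedge\beta_{1}=0$
for $X\in E_{+}$. By Lemma \ref{lef} i), $\alpha_{1}=\omega_{0}^{j}\theta$ with
$\theta\in\Lambda^{1,0}$. Then
$0=N\alpha_{1}=j\,\omega_{0}^{j-1}\omega_{+}\theta$, so $\theta=0$. It follows
that $X\wedge\beta_{1}=0$ for all $X\in E_{+}$, so $\beta_{1}=0$. Hence
$\alpha=0$ and $\beta=0$.
\end{proof}

\subsection{Forms of degree two}

\begin{prop}\label{class}
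Statement iii) of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Proposition \ref{two} we may use the notations of Section \ref{compat}. Note
that $W(\psi)=(n+1)\nu w$. In complex notation the first relation (\ref{sys3})
is $[W(x,y),u]=\kappa[x\cdot y,w]$. Applying it to $x$ and pairing with $x$
gives
$$
W(x,x,ux,y)=-\kappa\,w(x,x)\,\omega(x,y),
$$
so Lemma \ref{quartic} applies at every point.

\emph{Suppose that $w=0$ everywhere.} Then the endomorphism (\ref{Psi}) is
parallel. Lemma \ref{quartic} gives $W_{Y,Z}u=0$. The second relation
(\ref{sys3}) and the pair symmetry of $W$ give $W_{Y,Z}\xi=0$. So the image of
$\Psi$ is a parallel subbundle of $\mathcal T$ on which the curvature vanishes.
On a contractible open set it has a parallel frame $s_{i}$. Being parallel and
skew-Hermitian, $\Psi$ has the form (\ref{square}). This is case (a).

\emph{Suppose that $w$ is not identically zero.} Let $M'$ be a component of the
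set where $w\neq0$. On $M'$, Lemma \ref{quartic} shows that $u$ has an inverse
$q$ and that $w=fq$, with $f$ a nowhere zero function.

We claim that $W$ is given by (\ref{typeD}). The right side of (\ref{typeD})
takes values in $\mathfrak{sp}(E)$. It satisfies the first Bianchi identity,
because $Z^{*}qY-Y^{*}qZ=2g(qY,Z)$. Its commutator with $u$ is
$\epsilon[Y\diamond Z,w]$. So its difference with $W$ is an element of $S^{4}E$
to which Lemma \ref{quartic} applies with $\mu=0$. As $u$ is invertible, the
difference is zero.

From (\ref{sys1}) we have $\nabla_{Y}q=-\epsilon\,q(Y\diamond\xi)q$. Inserting
this and (\ref{typeD}) in $\nabla_{Y}w=W_{Y,\xi}$ gives
\begin{equation}\label{df}
df(Y)=2\epsilon f\,g(q\xi,Y).
\end{equation}
The real determinant of $u$ on $E$ satisfies
$$
d\log\det u\,(Y)=\mathrm{tr}(q\nabla_{Y}u)=-8\epsilon\,g(q\xi,Y).
$$
So $f^{4}\det u$, which equals $|f|^{4}\det u$, is a non-zero constant on $M'$.
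Since $wu=f\,\mathrm{Id}$, the function $f$ extends continuously to the closure
of $M'$, and $w$ cannot vanish there. Hence $M'=M$.

We now reverse the construction of Lemma \ref{quot}. Over a contractible open
set $O$, consider $H\oplus E\oplus H$ with the Hermitian form
$\epsilon|h|^{2}+|e|^{2}+\epsilon f^{-1}|h'|^{2}$. Define $D$ by (\ref{D}), with
$\tau(Y)=\epsilon\,\xi^{*}qY$, and define $B$ by (\ref{B}). The connection $D$
is metric by (\ref{df}), and $B$ is skew-Hermitian and invertible. The third
column of $DB$ vanishes identically. The entries $(1,1)$, $(2,2)$ and $(2,1)$
vanish by (\ref{sys1}) and (\ref{sys2}). The other entries are adjoint to these,
so $DB=0$.

Put $A=B^{-1}$ and $F(Y,Z)=-2\epsilon\,g(wY,Z)$. The first column of $A$ is
$(0,0,1)$ and its central entry is $q$. As in Lemma \ref{quot}, the first column
of $R^{D}-F\otimes A$ is zero, and so is its central entry, by (\ref{typeD}).
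This difference commutes with $A$, so its third column is zero too. Being
skew-Hermitian, it vanishes. Thus $R^{D}=F\otimes A$, and the Bianchi identity
gives $dF=0$. In particular, $w$ is a symplectic form.

Write $F=d\eta$. The connection $D-(dt+\eta)\otimes A$ over $O\times\mathbb R$
is flat and metric, and it preserves $A$. A parallel trivialization identifies
the fibres with a fixed Hermitian space $\mathbb V$, on which $A$ is constant.
The line $H$ then defines a map $O\times\mathbb R\to Z_{A}$, with differential
$$
Y+a\,\partial_{t}\longmapsto Y-(a+\eta(Y))A|_{H}.
$$
This map is a local diffeomorphism. It sends the $t$-lines to orbits of
$\exp(tA)$, and it sends $\ker(dt+\eta)\cong TO$ isometrically to the horizontal
distribution. So it induces a local isometry $O\to M_{A}$, under which $\psi$
corresponds to $\psi_{A}$.

Finally, let $\tilde\psi\in\mathcal C_{2}(M)$, with associated sections
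$\tilde u$, $\tilde w$. The quartic $W$ is a non-zero multiple of $q(x,x)^{2}$,
so its kernel is trivial. By Lemma \ref{quartic}, $\tilde u$ is a multiple of
$u$ at every point. After subtracting a constant multiple of $\psi$, we may
assume that $\tilde u$, and hence $\tilde w$, vanishes at one point. We have seen
that $\tilde w$ then vanishes everywhere. So $\tilde u=0$ by Lemma
\ref{quartic}, and $\tilde\psi=0$ by (\ref{sys1}) and (\ref{sys2}). This is
case (b).
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications of the main result}\label{appl}

\subsection{The compact case}

\begin{cor}\label{compact}
A compact quaternionic-K\"{a}hler manifold of dimension $4n\geq8$, with
$\nu\neq0$, has a non-parallel conformal-Killing $p$-form with
$2\leq p\leq4n-2$ if and only if it is homothetic to $\mathbb HP^{n}$ and $p$ is
$2$ or $4n-2$.
\end{cor}

\begin{proof}
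Theorem \ref{main} i) excludes the intermediate degrees. For $p=2$ this is
Theorem 1 of \cite{dp} together with \cite{quatk}, and $p=4n-2$ follows by
duality.
\end{proof}

The statement fails for orbifolds. Take $\mathbb V=\mathbb H^{n+2}$ positive
definite and $A=\mathrm{diag}(im_{1},\dots,im_{n+2})$, where the $m_{j}$ are
positive integers, not all equal. Then $M_{A}$ is one of the compact orbifolds
of \cite{gl}. By Lemma \ref{quot}, its form $\psi_{A}$ is not parallel, although
$W$ vanishes nowhere.

\subsection{The dimension of the space $\mathcal C_{2}(M)$}

\begin{cor}\label{gap}
If $W$ is not identically zero, then
$$
\dim\mathcal C_{2}(M)\leq(n-1)(2n-1).
$$
If moreover $M$ is contractible, this dimension is $0$, $1$, or $k(2k+1)$ with
$1\leq k\leq n-1$. Each of the non-zero values is attained by a complete
quaternionic-K\"{a}hler metric on $\mathbb R^{4n}$ with $W\neq 0$, for which no
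non-zero element of $\mathcal C_{2}$ is parallel.
\end{cor}

\begin{proof}
Parallel sections of $\mathcal D$ are determined by their value at one point. So
we may restrict to a contractible neighbourhood of a point $o$ where $W\neq0$.
If some form is of type (b), the dimension is $1$. Otherwise, by (\ref{square}),
it is $k(2k+1)$, where $k$ is the quaternionic dimension of the space of
parallel sections of $\mathcal T$.

A parallel section $(h,e)$ satisfies $W_{Y,Z}e=0$. If $e(o)=0$, differentiating
gives $W_{Y,Z}Xh=0$ at $o$ for all $X,Y,Z$, so $h(o)=0$. Thus
$(h,e)\mapsto e(o)$ is injective, and
\begin{equation}\label{kbound}
k\leq\dim_{\mathbb H}\ker W_{o}\leq n-1 .
\end{equation}

For the examples, take $\epsilon=-1$ and
$\mathbb V=\mathbb H\oplus\mathbb H\oplus\mathbb H^{n}$, with the form
$-|x_{0}|^{2}+|x_{1}|^{2}+|v|^{2}$. Let
$$
A(x_{0},x_{1},v)=(x_{1},x_{0},A'v),\qquad 0\neq A'\in\mathfrak{sp}(n).
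$$
If $x$ is a negative vector with $\langle x,Ax\rangle=0$, then $Ax$ is a
non-zero vector of the positive definite space $x^{\perp}$. So $Z_{A}$ is the
closed submanifold $\langle x,Ax\rangle=0$ of quaternionic hyperbolic space. The
element $\exp(tA)$ multiplies $|x_{0}+x_{1}|/|x_{0}-x_{1}|$ by $e^{2t}$, so the
action is free and proper. Therefore $M_{A}$ is a complete manifold. The slice
$x_{0}=1$, $\mathrm{Re}\,x_{1}=0$ identifies it with the star-shaped domain
$$
\{v\in\mathbb H^{n}:\ |v|^{2}+\tfrac14|\langle v,A'v\rangle|^{2}<1\},
$$
which is diffeomorphic to $\mathbb R^{4n}$.

Let $k=\dim_{\mathbb H}\ker A'$. If $k=0$, then $\psi_{A}$ is of type (b). It is
not parallel, because $A^{2}$ is not a scalar.

Suppose that $1\leq k\leq n-1$. The quartic corresponding to (\ref{typeD}) is
$3\kappa f\,q(x,x)^{2}$; this follows from Lemma \ref{quartic} for invertible
$q$, and by continuity in general. So $\ker W=\ker q$ has dimension $k$, and
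there are no forms of type (b). By Lemma \ref{quot} and (\ref{kbound}), the
space of parallel sections of $\mathcal T$ has dimension exactly $k$. Hence
$\dim\mathcal C_{2}=k(2k+1)$. A parallel form of type (a) has $\xi=0$ and $w=0$,
so it vanishes by (\ref{sys2}).
\end{proof}

\subsection{The metrics in case (a)}

In case (b) the metric is determined by the matrix $A$. In case (a), if
$\psi\neq0$, the bundle $\mathcal T$ has a non-zero local parallel section, and
the metric has the following normal form.

\begin{prop}
Let $(h,e)$ be a non-zero parallel section of $\mathcal T$. Put $r=|h|$, and let
$c$ be the constant $\epsilon|h|^{2}+|e|^{2}$. Near every point of a dense open
set,
$$
g=\frac{dr^{2}}{c-\epsilon r^{2}}
+(c-\epsilon r^{2})\big(r^{2}|\eta|^{2}+\mathrm{Re}\,\chi\big),\qquad
d\eta-\epsilon c\,\eta\wedge\eta=-2\,\mathrm{Im}\,\chi .
$$
Here $\eta$ is an $\mathrm{Im}\,\mathbb H$-valued $1$-form and $\chi$ is a
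semi-definite quaternionic Hermitian form of rank $n-1$. Both are pulled back
from a manifold of dimension $4n-1$.
\end{prop}

\begin{proof}
If $h$ or $e$ vanishes on an open set, then so does the other. So we may work
where $r$ and $s=|e|$ are both non-zero. Put $\theta(Y)=\langle e,Yh\rangle$ and
$$
\eta=\frac{\mathrm{Im}\,\theta}{r^{2}s^{2}},\qquad
\chi(Y,Z)=\frac{\langle(Yh)^{\perp},(Zh)^{\perp}\rangle}{r^{2}s^{2}},
$$
where $\perp$ denotes the component orthogonal to $e\mathbb H$. From
$\nabla_{Y}h=\epsilon Y^{*}e$ and $\nabla_{Y}e=-Yh$ we obtain
$d(r^{2})=2\epsilon\,\mathrm{Re}\,\theta$, $d(s^{2})=-2\,\mathrm{Re}\,\theta$ and
$$
d\theta=-2r^{2}s^{2}\,\mathrm{Im}\,\chi-s^{-2}\,\bar\theta\wedge\theta
-\epsilon r^{-2}\,\theta\wedge\bar\theta .
$$
These relations give the formula for $d\eta$. The formula for $g$ follows from
$g(Y,Y)=|Yh|^{2}/r^{2}$. The gradient of $r$ lies in the kernels of $\eta$ and
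$\chi$, hence in that of $d\eta$. So $\eta$ and $\mathrm{Im}\,\chi$ are pulled
back from the local space of gradient lines. So is $\mathrm{Re}\,\chi$, which is
determined algebraically by $\mathrm{Im}\,\chi$.
\end{proof}

Metrics of this shape are familiar. For $c\neq0$ they arise from Swann's join
construction \cite{swann}, and for $c=0$ they are the metrics on bundles over
hyper-K\"{a}hler manifolds studied in \cite{fowdar}.

\end{document}
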